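\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\kk}{\mathbf k}
\newcommand{\mm}{\mathfrak m}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unstable nilpotence for monoid rings]
{A short proof of nilpotence\\ for unstable $K_1$ and $K_2$ of monoid rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{19B14, 19C09, 14M25, 20M25}

\begin{abstract}
Gubeladze proved that the homotheties of a positive monoid $M$ act
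nilpotently on the unstable groups $K_1$ and $K_2$ of $R[M]$, for $R$
regular, and derived a factorization algorithm over fields. We give a
short proof of this theorem, with the same bounds on the size of the
matrices. Its technical core, the almost separation of elementary
matrices, is obtained from one matrix identity and a truncated geometric
series. Pyramidal descent is not used: for $K_1$ we cut a simplicial cone
by one half-space at a time, and for $K_2$ we cover the cone by small
pieces.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{Main result}
For a regular ring $R$, polynomial extensions do not change the
$K$-groups. This fails for more general monoid rings $R[M]$, already for
$K_1$. Gubeladze discovered that the additional classes die when the
monomials are raised to sufficiently high powers. The subject of this
paper is the unstable form of this phenomenon, \cite[Theorem 1.1]{G4}.

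\begin{theorem}[Gubeladze]\label{main}
Suppose that $M$ is a commutative, cancellative, torsion free monoid whose
only unit is the neutral element. Fix an integer $c\ge2$, a commutative
regular ring $R$ and a field $\kk$.
\begin{itemize}
\item[(a)] If $r\ge\max(5,\dim R+3)$ and $z\in K_{2,r}(R[M])$, then
$$
(c^j)_*(z)\in K_{2,r}(R)=K_2(R)\qquad\text{for all }j\gg0.
$$
\item[(b)] If $r\ge\max(3,\dim R+2)$ and $A\in\GL_r(R[M])$, then
$$
(c^j)_*(A)\in\E_r(R[M])\GL_r(R)\qquad\text{for all }j\gg0.
$$
\item[(c)] There is an algorithm that, given $A\in\SL_r(\kk[M])$ with
$r\ge3$, returns an integer $j\ge0$ and a factorization
$$
(c^j)_*(A)=\prod_k e_{p_kq_k}(\lambda_k),\qquad\lambda_k\in\kk[M].
$$
\end{itemize}
\end{theorem}

Here $K_{2,r}$ is Milnor's unstable $K_2$, and $c_*$ stands for the maps
induced by the endomorphism $m\mapsto m^c$ of $M$. In (c), as in
\cite{G4}, it is understood that one can compute in $\kk$ and $M$; we
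take the monomials of $A$ to be given as rational vectors.

\begin{remark}
Our $K$-theoretical inputs are the normality of $\E_r$ and the classical
theorems on polynomial rings. They are listed in Section
\ref{background}, and all of them belong to the background of \cite{G4}
as well. Everything we need about other monoid rings is proved below.
\end{remark}

We now describe the earlier work and how the present proof differs from
it.

Nilpotence for the stable $K_1$, and for $\SL_r/\E_r$ over Euclidean
coefficient rings, goes back to \cite{G2}; Basu and Mathew \cite{BM} have
adapted that method to symplectic groups. For all stable groups $K_i$,
nilpotence was proved by Gubeladze \cite{G3} over fields of
characteristic $0$, and by Corti\~nas, Haesemeyer, Walker and Weibel
\cite{CHWW} over all regular rings. The latter proof uses $cdh$-descent
and trace methods and does not address the unstable groups. The only
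earlier proof of the whole of Theorem \ref{main} that we know of is the
one in \cite{G4}. It has three main parts, and we replace each of them.

\smallskip
\emph{Almost separation.} When a cone is cut by a hyperplane, an
elementary matrix factors into two matrices supported, up to a small
overlap, on the two sides. This idea is Mushkudiani's \cite{Mu}. The
corrected proof in \cite[\S8]{G4} uses commuting rules for several
classes of matrices, metric estimates, and a lexicographic induction. We
observe that after a localization the factorization holds with no overlap,
because of a single identity (Lemma \ref{birkhoff}). The overlap is the
error made in removing the denominators.

\smallskip
\emph{The polyhedral induction.} The proof in \cite[\S\S5,7]{G4} runs by
the pyramidal descent of \cite{G1}, refined by a notion of complexity for
polytopes. For $K_1$ we go in the opposite direction: starting from a
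simplicial cone, we impose the defining inequalities one by one. What is
left over at each step lives on a cone of smaller dimension, with
coefficient ring $R[w]$. For $K_2$ a Lebesgue number argument suffices.

\smallskip
\emph{The reduction to interiors.} The rewriting of Steinberg words in
\cite[\S4.3]{G4} is replaced by a standard commutator argument for
idempotent ideals.

\smallskip
Several ideas of Gubeladze are kept: the passage to $c$-divisible monoids
and their interiors, the approximation lemmas of Section \ref{cones}, and
the way in which separation of matrices is transferred to $K_2$ (Lemma
\ref{MV}). Lemma \ref{birkhoff} is in the spirit of Suslin's
Birkhoff-type decompositions of $\E_r(\Lambda[t,t^{-1}])$ over a local
ring $\Lambda$ \cite{Su}. Those have been extended to reductive groups in
\cite{St} and to polarized monoids in \cite{G2,BM}. For a stable
counterpart, with strongly graded rings in place of Laurent polynomial
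rings, see \cite{H}.

\subsection{Organization of the paper}
Sections \ref{background} and \ref{cones} collect what we need from
$K$-theory and from convex geometry. Section \ref{reduction} reduces the
problem to open cones. The separation theorem is stated in Section
\ref{separation}, and Theorem \ref{main} is deduced from it in Section
\ref{deduction}. The proof of the separation theorem occupies Section
\ref{proofsep}.

\section{Background from $K$-theory}\label{background}

All rings are commutative, and $r\ge3$ is fixed. The group
$\E_r(\Lambda)\subset\SL_r(\Lambda)$ is generated by the standard
elementary matrices $e_{ij}(\lambda)$, $i\ne j$, $\lambda\in\Lambda$. The
Steinberg group $\St_r(\Lambda)$ has generators $x_{ij}(\lambda)$ and
relations
\begin{align*}
x_{ij}(\lambda)x_{ij}(\mu)&=x_{ij}(\lambda+\mu),\\
[x_{ij}(\lambda),x_{jk}(\mu)]&=x_{ik}(\lambda\mu)&&(i\ne k),\\
[x_{ij}(\lambda),x_{kl}(\mu)]&=1&&(i\ne l,\ j\ne k).
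\end{align*}
The kernel of $\varphi:\St_r(\Lambda)\to\E_r(\Lambda)$,
$x_{ij}(\lambda)\mapsto e_{ij}(\lambda)$, is $K_{2,r}(\Lambda)$. We put
$K_{1,r}(\Lambda)=\GL_r(\Lambda)/\E_r(\Lambda)$, which is a group by the
following theorem.

\begin{theorem}[Suslin \cite{Su}; see also \cite{PW}]\label{normal}
For $g\in\GL_r(\Lambda)$, the matrix $g\,e_{ij}(\lambda)g^{-1}$ is a
product of standard elementary matrices, given by an explicit formula in
$\lambda$ and the entries of $g$ and $g^{-1}$.
\end{theorem}

\begin{theorem}\label{poly}
Let $R$ be a regular ring and $P=R[t_1,\dots,t_n]$, $n\ge0$. The
following natural maps are bijective:
\begin{itemize}
\item[(i)] $K_i(R)\to K_i(P)$ for $i=1,2$ \cite{BHS,Q};
\item[(ii)] $K_{1,r}(P)\to K_1(P)$ for $r\ge\max(3,\dim R+2)$ \cite{Su};
\item[(iii)] $K_{2,r}(P)\to K_2(P)$ for $r\ge\max(5,\dim R+3)$
\cite{K,T}.
\end{itemize}
\end{theorem}

\begin{theorem}[Park--Woodburn \cite{PW}]\label{PW}
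Over a field $\kk$, the matrices in $\SL_r(\kk[t_1,\dots,t_n])$ can be
factored algorithmically into standard elementary matrices.
\end{theorem}

For $i=1,2$, call an $R$-algebra $\Lambda$ \emph{$i$-constant} if
$K_{i,r}(R)\to K_{i,r}(\Lambda)$ is surjective. For $i=1$ this says that
$\GL_r(\Lambda)=\E_r(\Lambda)\GL_r(R)$. Consider the following condition
on $R$:
\begin{equation}
R[t_1,\dots,t_n]\text{ is $i$-constant for every }n.\tag{P$_i$}
\end{equation}
If $R$ satisfies (P$_i$), then clearly so does $R[t]$. By Theorem
\ref{poly}, (P$_1$) holds in the situation of Theorem \ref{main}(b), and
both (P$_1$) and (P$_2$) hold in the situation of Theorem \ref{main}(a).

We record two observations on an inclusion of $R$-algebras
$\Lambda'\subset\Lambda$. Since $\GL_r(\Lambda')\subset\GL_r(\Lambda)$,
\begin{equation}\label{sub2}
y\in\St_r(\Lambda')\text{ maps into }K_{2,r}(\Lambda)
\quad\Longrightarrow\quad y\in K_{2,r}(\Lambda').
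\end{equation}
If $\Lambda'$ is $1$-constant and $\Lambda$ has an augmentation
$\Lambda\to R$, then
\begin{equation}\label{sub1}
\SL_r(\Lambda')\cap\E_r(\Lambda)=\E_r(\Lambda').
\end{equation}
Indeed, write a matrix from the left hand side as $E\gamma$ with
$E\in\E_r(\Lambda')$ and $\gamma\in\GL_r(R)$. Applying the augmentation
gives $\gamma\in\E_r(R)$.

\section{Cones and divisible monoids}\label{cones}

Monoids are submonoids of rational vector spaces. They are written
additively, except inside monoid rings. A monoid is \emph{positive} if it
has no nonzero units. We fix $c\ge2$ and put
$$
\DD=\ZZ[1/c],\qquad M/c^\infty=\bigcup_{j\ge0}c^{-j}M .
$$

\subsection{Open cones}
In this paper an \emph{open cone} is a set, possibly empty, of the form
$$
C=\{h_1>0,\dots,h_p>0\}\subset\RR^n,\qquad n\ge1,
$$
where $h_1,\dots,h_p$ are rational linear forms that span the dual space.
Thus $0\notin C$, and the nonempty open cones are the interiors of the
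pointed rational polyhedral cones of dimension $n$. We call $C$
\emph{simplicial} if one can take $p=n$. For $X\subset C$ closed under
addition, we write
$$
R[X]=R[(X\cap\DD^n)\cup\{0\}].
$$
This algebra is augmented by the constant term, and $R[\emptyset]=R$.

A linear form $h$ is \emph{primitive} if $h(\ZZ^n)=\ZZ$. Every nonzero
rational form has a primitive positive multiple. When $h$ is given, we put
$$
C_{\ge0}=C\cap\{h\ge0\},\qquad C_0=C\cap\{h=0\},\qquad
C_{\le0}=C\cap\{h\le0\}.
$$
For $n\ge2$, a basis of $\ZZ^n\cap\ker h$ identifies $C_0$ with an open
cone in $\RR^{n-1}$ and $\DD^n\cap\ker h$ with $\DD^{n-1}$.

\subsection{Three consequences of density}
The lemmas below are known; compare \cite[Theorem A]{G2} and
\cite[\S3.3]{G4}. A linear map $\pi:\RR^s\to\RR^n$ with
$\pi(\ZZ^s)=\ZZ^n$ is a coordinate projection in a suitable basis of
$\ZZ^s$. Since $\DD$ is dense in $\RR$, it follows that
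\begin{equation}\label{dense}
\DD^s\cap\pi^{-1}(m)\text{ is dense in }\pi^{-1}(m)
\text{ for every }m\in\DD^n.
\end{equation}

\begin{lemma}\label{interior}
Let $g_1,\dots,g_s$ generate the group $\ZZ^n$, and let $C$ be the
interior of the cone they span. Then every $m\in C\cap\DD^n$ is a linear
combination of the $g_k$ with strictly positive coefficients in $\DD$.
\end{lemma}

\begin{proof}
Let $\pi$ send the standard basis of $\RR^s$ to the $g_k$. Then
$C=\pi(\RR_{>0}^s)$, so $\pi^{-1}(m)$ meets the open set $\RR_{>0}^s$.
Now use (\ref{dense}).
\end{proof}

\begin{lemma}\label{degreeone}
Let $h$ be a primitive form that takes a positive value on the open cone
$C$. Then there is $v\in C\cap\DD^n$ with $h(v)=1$. Every
$m\in C\cap\DD^n$ for which $d=h(m)$ is a positive integer is a sum of
$d$ such elements.
\end{lemma}

\begin{proof}
By (\ref{dense}), $\DD^n$ meets the hyperplane $\{h=1\}$ in a dense
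subset. This gives the first claim. If $d\ge2$, choose $v$ so close to
$m/d$ that both $v$ and $m-v$ lie in $C$, and apply induction to $m-v$.
\end{proof}

\begin{lemma}\label{simplicial}
Let $\Delta$ be a simplicial open cone. Every finite subset of $R[\Delta]$
lies in a polynomial $R$-subalgebra generated by monomials. Hence
$R[\Delta]$ is $i$-constant if $R$ satisfies {\rm(P$_i$)}.
\end{lemma}

\begin{proof}
Let $T\subset\Delta\cap\DD^n$ be finite, and let $a_1,\dots,a_n$ span the
edges of the closure of $\Delta$. For small $\varepsilon>0$ the vectors
$b_k=a_k+\varepsilon(a_1+\dots+a_n)$ lie in $\Delta$ and form a basis in
which all elements of $T$ have positive coordinates. These properties
survive positive rescaling and small perturbations. After rescaling, the
matrix $(b_1,\dots,b_n)$ has determinant $\pm1$, so it is a product of
$\operatorname{diag}(\pm1,1,\dots,1)$ and real standard elementary
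matrices. Perturb the parameters of the latter into $\DD$. The $b_k$ then
form a basis of the $\DD$-module $\DD^n$, and for large $j$ the set $T$
lies in the free monoid generated by the $c^{-j}b_k$. The last assertion
follows, using (\ref{sub2}) when $i=2$.
\end{proof}

\subsection{The theorem for divisible monoids}
Parts (a) and (b) of Theorem \ref{main} will be proved in the following
form (compare \cite[Remark 1.3, Theorem 3.4]{G4}).

\begin{theorem}\label{divisible}
Let $M$ be a positive monoid. If $R$ satisfies {\rm(P$_1$)}, then
$R[M/c^\infty]$ is $1$-constant. If $R$ also satisfies {\rm(P$_2$)}, then
$R[M/c^\infty]$ is $2$-constant.
\end{theorem}

To deduce (a), let $z\in K_{2,r}(R[M])$. Over $R[M/c^\infty]$ it becomes
equal to some $z_0\in K_{2,r}(R)$. This equality uses finitely many
Steinberg relations, so it holds over $R[c^{-j}M]$ for all large $j$. The
isomorphism $(c^j)_*:R[c^{-j}M]\to R[M]$ then gives $(c^j)_*(z)=z_0$.
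Moreover, $K_{2,r}(R)=K_2(R)$ by Theorem \ref{poly}. Part (b) follows in
the same way.

\section{Reduction to open cones}\label{reduction}

\begin{proposition}\label{faces}
Fix $R$ and $i\in\{1,2\}$. If $R[C]$ is $i$-constant for every open cone
$C$, then $R[M/c^\infty]$ is $i$-constant for every positive monoid $M$.
\end{proposition}

We will add the faces one at a time, by means of the next lemma.

\begin{lemma}\label{excision}
Let $R\subset\Lambda'\subset\Lambda$ be rings with
$\Lambda=\Lambda'\oplus I$, where $I$ is an ideal and $I^2=I$. If
$\Lambda'$ and $R\oplus I$ are $i$-constant, then so is $\Lambda$.
\end{lemma}

\begin{proof}
Let $A\in\GL_r(\Lambda)$ and let $A'\in\GL_r(\Lambda')$ be its reduction
modulo $I$. Then $A=A'A''$ with $A''\in\GL_r(R\oplus I)$. This settles
the case of $K_{1,r}$.

For $K_{2,r}$, let $H\subset\St_r(\Lambda)$ be generated by all
$x_{pq}(a)$, $a\in I$. We claim that $H$ is normal. If $(k,l)\ne(q,p)$,
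the Steinberg relations show that $x_{kl}(\lambda)$ conjugates
$x_{pq}(a)$ into $H$. If $(k,l)=(q,p)$, pick $t\ne p,q$. As $I=I^2$, the
element $x_{pq}(a)$ is a product of commutators
$[x_{pt}(b),x_{tq}(b')]$ with $b,b'\in I$, and the previous case applies
to $x_{pt}(b)$ and $x_{tq}(b')$.

Consequently, every $z\in K_{2,r}(\Lambda)$ has the form $z=y'y''$, where
$y'$ comes from $\St_r(\Lambda')$ and $y''\in H$. Reducing
$\varphi(y')\varphi(y'')=1$ modulo $I$, we get $\varphi(y')=1$, and hence
$\varphi(y'')=1$. By (\ref{sub2}), $y'$ comes from $K_{2,r}(\Lambda')$
and $y''$ comes from $K_{2,r}(R\oplus I)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{faces}]
A matrix or a Steinberg word involves finitely many monomials, so we may
assume that $M$ is finitely generated. It then spans a pointed rational
polyhedral cone. Let $F_1,\dots,F_s$ be the nonzero faces of this cone, in
order of nonincreasing dimension, and let $C_k$ be the relative interior
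of $F_k$. The monoid $M\cap F_k$ is finitely generated and spans $F_k$.
Use a basis of the group it generates to regard $C_k$ as an open cone. By
Lemma \ref{interior}, the nonconstant monomials of $R[C_k]$ are exactly
the elements of $(M/c^\infty)\cap C_k$.

Let $I_k\subset R[M/c^\infty]$ be the $R$-span of the monomials lying in
$C_1\cup\dots\cup C_k$. The sum of a point of $C_l$ and any point of the
cone lies in the relative interior of a face containing $F_l$. Hence $I_k$
is an ideal. It is idempotent because $m=m/c+(c-1)m/c$. Now
$$
R\oplus I_k=R[C_k]\oplus I_{k-1},\qquad I_0=0,\qquad
R\oplus I_s=R[M/c^\infty],
$$
and we conclude by Lemma \ref{excision} and induction on $k$.
\end{proof}

\section{Almost separation}\label{separation}

The following is a sharpened form of the theorem of Mushkudiani and
Gubeladze \cite[Theorem 6.1]{G4}. The elementary factor does not cross
the hyperplane at all, and the other factor crosses it only by powers of
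a single monomial.

\begin{theorem}\label{sep}
Let $R$ be any ring, $C\subset\RR^n$ an open cone, $h$ a primitive form,
and $v\in C\cap\DD^n$ a point with $h(v)=1$. For every $A\in\E_r(R[C])$
there are a monomial $w=v^{1/c^j}$, $j\ge0$, and a factorization $A=EB$
such that
$$
E\in\E_r(R[C_{\ge0}])\quad\text{and}\quad
B\text{ has entries in }R[C_{\le0}]+R[C_0][w].
$$
If $R$ is a polynomial ring over $\kk$, then $j$, $B$ and an elementary
factorization of $E$ can be computed from an elementary factorization of
$A$.
\end{theorem}

The proof is postponed to Section \ref{proofsep}. We use the theorem
directly for $K_1$, and through the following corollary for $K_2$. By a
\emph{half-space cover} of an open cone $C$ we mean a decomposition
$$
C=C'\cup C'',\qquad C'=C\cap\{f'>0\},\quad C''=C\cap\{f''>0\},
$$
where $f'$ and $f''$ are rational linear forms.

\begin{corollary}\label{cover}
For every half-space cover,
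$$
\E_r(R[C])\subset\E_r(R[C'])\SL_r(R[C'']).
$$
\end{corollary}

\begin{proof}
We may assume that $C'\ne C$ and $C''\ne C$. Then $f'-f''$ takes both
signs on $C$; let $h$ be its primitive positive multiple. At each point of
$C$ the larger of $f'$, $f''$ is positive, so $C_{\ge0}\subset C'$ and
$C_{\le0}\subset C''$. The open set $C''$ contains $C_0\ne\emptyset$, so
$h$ takes a positive value on it. By Lemma \ref{degreeone} we can apply
Theorem \ref{sep} with $v\in C''$. Then $B$ has entries in $R[C'']$ and
determinant $1$.
\end{proof}

\section{Almost separation implies nilpotence}\label{deduction}

By Proposition \ref{faces}, Theorem \ref{divisible} follows from
Propositions \ref{K1} and \ref{K2} below.

\subsection{The case of $K_1$}

\begin{proposition}\label{K1}
If $R$ satisfies {\rm(P$_1$)}, then $R[C]$ is $1$-constant for every open
cone $C$.
\end{proposition}

\begin{proof}
Let $C=\{h_1>0,\dots,h_p>0\}\subset\RR^n$ be nonempty. We use induction
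on $n$, for all rings satisfying (P$_1$) at once, and for fixed $n$
induction on $p$. If $n=1$ or $p=n$, then Lemma \ref{simplicial} applies.
Otherwise, number the forms so that $h_1,\dots,h_{p-1}$ span the dual
space, and put
$$
U=\{h_1>0,\dots,h_{p-1}>0\}\supset C.
$$

Let $A\in\GL_r(R[C])$. We may assume that $A$ has constant term $1$ and
that $A\ne1$. By induction on $p$ the algebra $R[U]$ is $1$-constant, so
$A\in\E_r(R[U])$. Choose a rational $\delta>0$ so small that the form
$$
h_p-\delta(h_1+\dots+h_{p-1})
$$
is positive on all nonconstant monomials of $A$, and let $h$ be its
primitive positive multiple. Then $U_{\ge0}\subset C$, and $A$ has entries
in $R[U_{\ge0}]$.

Apply Theorem \ref{sep} to $U$ and $h$, with $v$ from Lemma
\ref{degreeone}. We get $A=EB$ with
$E\in\E_r(R[U_{\ge0}])\subset\E_r(R[C])$. The matrix $B=E^{-1}A$ has no
monomials with $h<0$, and therefore
$$
B\in\SL_r(R[U_0][w]).
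$$
Since $h(w)>0$, the subring $R[U_0][w]\subset R[C]$ is a polynomial ring
in $w$ over $R[U_0]$. In other words, it is the algebra $R'[U_0]$ of an
open cone in $\RR^{n-1}$ over the ring $R'=R[w]$, which satisfies (P$_1$).
By (P$_1$) and induction on $n$, both maps
$$
K_{1,r}(R)\to K_{1,r}(R')\to K_{1,r}(R'[U_0])
$$
are surjective. Hence $B$, and with it $A$, lies in $\E_r(R[C])\GL_r(R)$.
\end{proof}

\subsection{The case of $K_2$}
In this subsection $R$ satisfies (P$_1$) and (P$_2$). By Proposition
\ref{K1}, equality (\ref{sub1}) is available for every inclusion of open
cones. The two steps in the next proof, lifting to an orthant and
correcting over the overlap, are taken from \cite[\S\S6, 7.2]{G4}.

\begin{lemma}\label{MV}
For a half-space cover $C=C'\cup C''$, the group $K_{2,r}(R[C])$ is
generated by the images of $K_{2,r}(R[C'])$ and $K_{2,r}(R[C''])$.
\end{lemma}

\begin{proof}
We may assume that $C\ne\emptyset$. Choose $g_1,\dots,g_s\in\ZZ^n$ that
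span the closure of $C$ and generate the group $\ZZ^n$. They define a map
$\pi$ from the open orthant $\Delta=\RR_{>0}^s$ onto $C$. By Lemma
\ref{interior} the induced homomorphism $R[\Delta]\to R[C]$ is
surjective. The preimages $\Delta',\Delta''\subset\Delta$ of $C',C''$ form
a half-space cover.

Let $z\in K_{2,r}(R[C])$ and lift it to $\tilde z\in\St_r(R[\Delta])$. By
Corollary \ref{cover} and (\ref{sub1}),
$$
\varphi(\tilde z)\in\E_r(R[\Delta'])\E_r(R[\Delta'']).
$$
So $\tilde z$ is the product of an element coming from
$\St_r(R[\Delta'])$, an element coming from $\St_r(R[\Delta''])$, and an
element of $K_{2,r}(R[\Delta])$. By Lemma \ref{simplicial} the third
factor comes from $K_{2,r}(R)$, and can be absorbed into the second.
Applying $\pi$, we find $y'\in\St_r(R[C'])$ and $y''\in\St_r(R[C''])$
whose images have product $z$.

The matrix $\varphi(y')=\varphi(y'')^{-1}$ has entries in
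$R[C']\cap R[C'']=R[C'\cap C'']$. By (\ref{sub1}) it equals $\varphi(y)$
for some $y\in\St_r(R[C'\cap C''])$. Then $z$ is the product of the images
of $y'y^{-1}\in K_{2,r}(R[C'])$ and $yy''\in K_{2,r}(R[C''])$.
\end{proof}

\begin{proposition}\label{K2}
The algebra $R[C]$ is $2$-constant for every open cone $C$.
\end{proposition}

\begin{proof}
Let $C=\{h_1>0,\dots,h_p>0\}\subset\RR^n$ be nonempty. By Lemma
\ref{simplicial} we may assume that $n\ge2$. Put $\ell=h_1+\dots+h_p$ and
$G=\{\ell=1\}$. By (\ref{sub2}), a given $z\in K_{2,r}(R[C])$ comes from
$K_{2,r}(R[V])$, where
$$
V=C\cap\{h_1>\delta\ell,\dots,h_p>\delta\ell\}
$$
and $\delta>0$ is small and rational. The closure of $V\cap G$ is a
compact subset of $C$, and $C$ is the union of the simplicial open cones
it contains. Hence there is $\eta>0$ such that every subset of $V\cap G$
of diameter less than $\eta$ lies in one of these simplicial cones.

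Fix rational affine coordinates on $G$. For an open box $Q\subset G$ with
rational vertices, let $V_Q$ be the open cone $V\cap\RR_{>0}Q$. Shortening
a longest edge of $Q$ to its first two thirds, or to its last two thirds,
gives two boxes $Q'$ and $Q''$, and $V_Q=V_{Q'}\cup V_{Q''}$ is a
half-space cover. Start with a box so large that $V_Q=V$, and subdivide in
this way until all boxes have diameter less than $\eta$. By Lemma
\ref{MV}, $z$ is a product of elements each of which comes from
$K_{2,r}(R[\Delta])$ for some simplicial open cone $\Delta\subset C$. By
Lemma \ref{simplicial}, all of them come from $K_{2,r}(R)$.
\end{proof}

This proves Theorem \ref{main}(a,b).

\subsection{The algorithm}
We now prove Theorem \ref{main}(c). The vectors and bases in Lemmas
\ref{interior}--\ref{simplicial} can be found effectively, for instance by
enumeration: they have coordinates in $\DD$, and the required conditions
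are checked by rational arithmetic.

First let $R$ be a polynomial ring over $\kk$ and $A\in\SL_r(R[C])$. The
proof of Proposition \ref{K1} is a recursive procedure that factors $A$
into standard elementary matrices over $R[C]$.
\begin{itemize}
\item[1.] If $A$ has entries in $R$, apply Theorem \ref{PW}. If $n=1$ or
$p=n$, apply Lemma \ref{simplicial} and then Theorem \ref{PW}.
\item[2.] Otherwise, factor $A$ over $R[U]$ by a recursive call.
\item[3.] Choose $h$ and $v$, and compute $A=EB$ and a factorization of
$E$ by Theorem \ref{sep}.
\item[4.] Factor $B\in\SL_r(R[w][U_0])$ by a recursive call.
\end{itemize}
The pair $(n,p)$ decreases lexicographically at each call, so the
procedure terminates.

Now let $A\in\SL_r(\kk[M])$, and replace $M$ by the submonoid generated by
the monomials of $A$. Splitting off the faces as in Section
\ref{reduction}, by the rule $A=A'A''$, writes $A$ as a product of
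matrices from the groups $\SL_r(\kk[C_k])$ and $\SL_r(\kk)$. Factor each
of them as above. Lemma \ref{interior} gives an integer $j$ such that all
monomials in the result lie in $c^{-j}M$. It remains to apply $(c^j)_*$.
\qed

\section{Proof of Theorem \ref{sep}}\label{proofsep}

For a $\ZZ$-graded ring $\Lambda=\bigoplus_d\Lambda_d$, we write
$\Lambda_{\ge0}$ and $\Lambda_{\le0}$ for the sums of the components of
nonnegative and of nonpositive degree. Matrices are graded entrywise.

\subsection{Exact separation}

\begin{lemma}\label{birkhoff}
Let $\Lambda$ be a $\ZZ$-graded ring such that
\begin{itemize}
\item[(i)] for $d\ge1$, every element of $\Lambda_d$ is a sum of products
of $d$ elements of $\Lambda_1$;
\item[(ii)] $1+\beta\nu$ is a unit of $\Lambda_0$ whenever
$\beta\in\Lambda_1$ and $\nu\in\Lambda_{-1}$.
\end{itemize}
Then $\E_r(\Lambda)\subset\E_r(\Lambda_{\ge0})\SL_r(\Lambda_{\le0})$.
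\end{lemma}

\begin{proof}
By (i) and the Steinberg relations, every element of $\E_r(\Lambda)$ is a
product of matrices $e_{ij}(\beta)$ with $\beta$ homogeneous of degree at
most $1$. So it suffices to show that
$$
g\,e_{ij}(\beta)\in\E_r(\Lambda_{\ge0})\SL_r(\Lambda_{\le0})
$$
for every such $\beta$ and every $g\in\SL_r(\Lambda_{\le0})$. This is
obvious unless $\beta$ has degree $1$.

The component $g_0$ of $g$ of degree $0$ lies in $\SL_r(\Lambda_0)$.
Write $g=g_0u$, where $u=1+u_{-1}+u_{-2}+\cdots$. Let
$\nu\in\Lambda_{-1}$ be the $(j,i)$ entry of $u_{-1}$, and put
$$
\beta'=\frac{\beta}{1+\beta\nu}\in\Lambda_1,\qquad
u'=e_{ij}(-\beta')\,u\,e_{ij}(\beta).
$$
The matrix unit $a=e_{ij}(1)-1$ satisfies $a^2=0$ and $au_{-1}a=\nu a$.
Hence $u'=(1-\beta'a)u(1+\beta a)$ has no component of degree greater
than $1$, and its component of degree $1$ is
$$
(\beta-\beta'-\beta\beta'\nu)\,a=0.
$$
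Thus $u'\in\SL_r(\Lambda_{\le0})$. Finally,
$$
g\,e_{ij}(\beta)=\bigl(g_0\,e_{ij}(\beta')\,g_0^{-1}\bigr)\cdot(g_0u'),
$$
and the first factor lies in $\E_r(\Lambda_{\ge0})$ by Theorem
\ref{normal}.
\end{proof}

\subsection{Removing the denominators}
Let $C$, $h$, $v$ and $A$ be as in Theorem \ref{sep}, and fix an
elementary factorization of $A$. The automorphism $(c^j)_*$ of $R[C]$
preserves $R[C_{\ge0}]$, $R[C_0]$ and $R[C_{\le0}]$, and sends
$v^{1/c^j}$ to $v$. Applying it with $j$ large, we may assume that $h$
takes integer values on all monomials of the factorization. It then
suffices to prove the theorem with $w=v$.

Let $\Lambda\subset R[C]$ be spanned by the monomials $m$ with
$h(m)\in\ZZ$, and grade it by $h$. Then
$$
A\in\E_r(\Lambda),\qquad\Lambda_0=R[C_0],\qquad v\in\Lambda_1.
$$
Let $\mm\subset\Lambda_0$ be the ideal spanned by the nonconstant
monomials, and put $S=1+\mm$. The graded ring $S^{-1}\Lambda$ satisfies
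condition (i) of Lemma \ref{birkhoff} by Lemma \ref{degreeone}. It
satisfies (ii) because $\Lambda_1\Lambda_{-1}\subset\mm$. Hence there is a
matrix
$$
F=\prod_k e_{i_kj_k}(a_k/s_k),\qquad
a_k\in\Lambda_{d_k},\quad d_k\ge0,\quad s_k\in S,
$$
such that $FA$ has no component of positive degree. Choose an integer
$e\ge1$ bounding from above the degrees that occur in $A$, and put
$$
N=e+\sum_kd_k .
$$

Every element of $\mm$ is nilpotent modulo the homogeneous ideal
$v^N\Lambda$. Indeed, let $m\in C_0\cap\DD^n$. As $C$ is open,
$qm-Nv\in C$ for large integers $q$, and this says that
$m^q\in v^N\Lambda$. Truncating the geometric series, we obtain
$t_k\in\Lambda_0$ with $s_kt_k\equiv1\pmod{v^N\Lambda}$. Put
$$
F'=\prod_k e_{i_kj_k}(a_kt_k)\in\E_r(\Lambda_{\ge0}),\qquad B=F'A.
$$

Since $a_kt_k\in\Lambda_{d_k}$, the matrix $B$ has no component of degree
greater than $N$. On the other hand, the quotient map
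$\Lambda\to\Lambda/v^N\Lambda$ extends to a graded homomorphism on
$S^{-1}\Lambda$, under which $B$ and $FA$ have the same image. So the
components of $B$ of positive degree vanish modulo $v^N\Lambda$. For
$1\le d\le N$, the component of degree $d$ therefore has entries in
$$
v^N\Lambda_{d-N}=v^d\cdot v^{N-d}\Lambda_{d-N}\subset v^d\Lambda_0 .
$$
Thus $B$ has entries in $R[C_{\le0}]+R[C_0][v]$, and $A=EB$ with
$E=(F')^{-1}$ is the required factorization.

When $R$ is a polynomial ring over $\kk$, the ring $\Lambda$ is a domain
and one can compute in $S^{-1}\Lambda$ with fractions. The matrix $F$ is
obtained by running once through the factors of $A$, using Lemma
\ref{degreeone}, the formula for $\beta'$ and the formula of Theorem
\ref{normal}. The order at which the geometric series are truncated is
read off from the inequalities defining $C$. This proves the last
assertion of the theorem. \qed

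\end{document}
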